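\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\E{\mathbb{E}}
\newcommand\R{\mathbb{R}}
\newcommand\HH{\mathbb{H}}
\renewcommand\P{\mathbb{P}}
\newcommand\vd{\mathrm{d}}
\newcommand\Ric{\operatorname{Ric}}
\newcommand\eps{\varepsilon}

\begin{document}

\title[Gradient estimates on path space and bounded couplings]
{Gradient estimates on sub-Riemannian path space\\ and couplings at bounded distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decide whether two hypoelliptic Brownian motions can be coupled so
as to stay close for all times. On the Heisenberg group,
Bonnefont and Juillet (2020) excluded co-adapted couplings which are
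bounded in $L^2$. We show that on every non-abelian Carnot group, for
generic starting points and $p>1$, the time-averaged $L^p$ distance of
\emph{every} coupling grows at least like a power of time, while for
$p\leq1$ it can be kept bounded. Two extensions to manifolds follow. A
compact sub-Riemannian manifold satisfies a horizontal gradient estimate
on path space only if it is Riemannian, and a virtually nilpotent
Riemannian covering admits $L^p$-bounded couplings, $1<p<\infty$, exactly
when its deck group is virtually abelian. The method involves
two-time functionals resembling those used by Naber and by Cheng and Thalmaier to
detect pinched Ricci curvature.
\end{abstract}

\maketitle

\section{Introduction}\label{Sect:1}

Let $G$ be a Carnot group, with stratified Lie algebra
$\mathfrak g=\mathfrak g_1\oplus\dots\oplus\mathfrak g_s$ and an inner
product on $\mathfrak g_1$. We write $\nabla$ for the horizontal
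gradient, $\Delta$ for the sub-Laplacian and $d$ for the
Carnot--Carath\'eodory distance. Brownian motion on $G$ is the diffusion
with generator $\frac12\Delta$, and $P_t$ is its semigroup. A
\emph{coupling from $(x,y)$} is a pair $(X,Y)$ of Brownian motions on one
probability space with $X_0=x$ and $Y_0=y$. We impose no adaptedness
condition on the pair.

On a complete Riemannian manifold, the bound $\Ric\geq-k$, $k\geq0$, has
three familiar consequences, see \cite{Wang}. The semigroup satisfies
$|\nabla P_tf|\leq e^{kt/2}P_t|\nabla f|$. Cylindrical functions
$F(\gamma)=f(\gamma_{t_1},\dots,\gamma_{t_m})$, $0<t_1<\dots<t_m\leq T$,
satisfy
\begin{equation}\label{path-grad}
  \big|\nabla_x\,\E F(X^x)\big|\leq C\sum_{i=1}^m\big\|\nabla_{t_i}F(X^x)\big\|_q
\end{equation}
with $q=1$ and $C=e^{kT/2}$. Here $\nabla_{t_i}$ is the gradient in the
variable $\gamma_{t_i}$ and $\|\cdot\|_q$ is the norm of $L^q(\P)$.
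Finally, there are couplings with $d(X_t,Y_t)\leq e^{kt/2}d(x,y)$ for
all $t$.

The first of these properties survives on Carnot groups, up to a
constant factor. The question treated in this article is whether the
other two survive as well.

We recall what is known. On the Heisenberg group, Driver and Melcher
\cite{DM} proved $|\nabla P_tf|\leq C_q(P_t|\nabla f|^q)^{1/q}$ for
$q>1$, and H.-Q.~Li \cite{Li} reached $q=1$, see also \cite{BBBC}.
Melcher \cite{Melcher} treated $q>1$ on Lie groups, and the case $q=1$
has recently been obtained on all Lie groups of polynomial growth
\cite[Theorem E]{LYD}. By Kuwada's duality \cite{Kuwada}, for each
\emph{fixed} $t$ the laws of $X_t$ and $Y_t$ can therefore be coupled
within distance $Cd(x,y)$, with $C$ independent of $t$.

Bonnefont and Juillet \cite{BJ} investigated whether a single coupling
of the processes can achieve this at all times. They showed that on the
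Heisenberg group no \emph{co-adapted} coupling stays bounded in $L^2$,
and that the reflection coupling stays bounded in $L^p$ for $p<1$. This
leaves undecided the range $1\leq p<2$ and, for every $p\geq1$, the
couplings which are not co-adapted. The second gap is a real one. For
the problem of making the two processes meet, which goes back to
\cite{BCK}, couplings that look into the future do strictly better than
Markovian ones \cite{BGM}. Our aim is to settle the problem for
arbitrary couplings and all $p$.

On Riemannian path space, Naber \cite{Naber} found that a refinement of
\eqref{path-grad} characterizes bounded Ricci curvature. Following Fang
and Wu \cite{FW}, Cheng and Thalmaier \cite{CT} extended this to pinched
Ricci curvature. Sub-Riemannian versions appear in \cite{BF,CGT}, but the
gradients used there involve derivatives of $f$ in non-horizontal
directions. Transport inequalities on path spaces over Carnot groups are
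studied in \cite{FKLLR}.

Our method has parallels with two devices in the proof of
\cite[Proposition 2.2]{CT}. The first, due to Naber, is to test the
gradient inequality on the two-time functional $f(x)-\frac12f(X_t)$,
which sees curvature that one-time functionals miss. The second is to
write the gradient as a centred main part plus a remainder integrated
against an exponentially decaying kernel. Here we centre a linear
functional between two times. The Lie bracket then appears at first
order and allows us to lower the norm of the gradient by a fixed factor.
We repeat this along a Cantor set of times, and the remainder becomes a
sum over earlier scales against a geometric kernel. Feeding the
remainder back in at the next scale is in the spirit of Nash's
iteration \cite{Nash}.

To state the results, let $u(x,y)$ be the $\mathfrak g_1$-component of
$\log(x^{-1}y)$, projected onto the orthogonal complement of
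$\{v\in\mathfrak g_1\colon[v,\mathfrak g_1]=0\}$. If $G$ is not abelian,
then $u(x,y)\neq0$ for an open dense set of pairs. On the Heisenberg
group, $u(x,y)$ is the difference of the planar projections of $y$
and $x$.

\begin{theorem}\label{th1}
  Let $G$ be a non-abelian Carnot group and $1<p<\infty$. There are
  constants $c>0$ and $\kappa\in(0,\frac12)$, depending only on $G$ and
  $p$, such that every coupling from $(x,y)$ satisfies
  \begin{equation}\label{main}
    \left(\frac1T\int_0^T\E\,d(X_t,Y_t)^p\,\vd t\right)^{1/p}
    \geq c\,|u(x,y)|^{1-2\kappa}\,T^{\kappa},\qquad T>0.
  \end{equation}
\end{theorem}

The restriction $p>1$ is necessary, and a power of $T$ is the correct
type of growth. This is shown by a much simpler companion result.

\begin{theorem}\label{th2}
  Let $G$ be a Carnot group. For all $x,y\in G$ there is a coupling such
  that, for every $1\leq p<\infty$,
  $$\E\,d(X_t,Y_t)^p\leq C_p\,d(x,y)\big(d(x,y)+\sqrt t\,\big)^{p-1},\qquad t\geq0,$$
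  where $C_p$ depends only on $G$ and $p$. In particular
  $\sup_t\E\,d(X_t,Y_t)\leq C_1d(x,y)$.
\end{theorem}

If $x^{-1}y$ is central, then $Y=Xx^{-1}y$ is a coupling at constant
distance. Together with the two theorems this gives the full answer on
the Heisenberg group.

\begin{corollary}\label{cor}
  Let $x,y$ be points of the Heisenberg group and $0<p\leq\infty$. A
  coupling from $(x,y)$ with $\sup_{t\geq0}\|d(X_t,Y_t)\|_p<\infty$
  exists if and only if $p\leq1$ or $x^{-1}y$ is central.
\end{corollary}

\begin{remark}
  We do not determine the best exponent in \eqref{main}.
  Theorem~\ref{th2} only shows that $\kappa\leq(p-1)/(2p)$. The coupling
  of Theorem~\ref{th2} is not claimed to be co-adapted. Hence, for
  co-adapted couplings on the Heisenberg group, the range $1<p<2$ is now
  settled but the single value $p=1$ is not.
\end{remark}

In Section~\ref{Sect:3} we carry these results over to manifolds. We
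show that on a compact sub-Riemannian manifold, inequality
\eqref{path-grad} holds for some $C$, $T$ and $q<\infty$ only if the
manifold is Riemannian. Thus no characterization of curvature bounds in
the style of \cite{Naber,CT} can be based on the horizontal derivatives
$\nabla_{t_i}F$ alone. The obstruction also occurs at large scales in
Riemannian geometry. On a virtually nilpotent covering of a compact
manifold, couplings bounded in $L^p$, $1<p<\infty$, exist precisely
when the deck group is virtually abelian.

The article is arranged as follows. In Section~\ref{Sect:2} we construct
cylindrical functions with small horizontal gradient and deduce
Theorems~\ref{th1} and~\ref{th2}. Section~\ref{Sect:3} contains the two
extensions.

\section{Proofs of main results}\label{Sect:2}

The construction takes place on a Heisenberg group. Let $\Omega$ be an
invertible skew-symmetric $n\times n$ matrix, put
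$\omega(b,b')=\langle\Omega b,b'\rangle$, and let $\HH=\R^n\times\R$ carry
the product and the dilations
$$(b,a)(b',a')=\big(b+b',\,a+a'+\tfrac12\omega(b,b')\big),\qquad
\delta_\lambda(b,a)=(\lambda b,\lambda^2a).$$
The left- and right-invariant horizontal gradients are
$$\nabla\psi=\nabla_b\psi+\tfrac12(\partial_a\psi)\,\Omega b,\qquad
\hat\nabla\psi=\nabla_b\psi-\tfrac12(\partial_a\psi)\,\Omega b.$$
Put $N(b,a)=|b|+|a|^{1/2}$, so that $N(g^{-1}g')$ is comparable to
$d(g,g')$. Brownian motion on $\HH$ is $X_t=X_0\,(B_t,A_t)$, where $B$ is
a standard Brownian motion in $\R^n$ and
$A_t=\frac12\int_0^t\omega(B,\vd B)$. Its increments $X_s^{-1}X_t$ over
non-overlapping intervals are independent, and
$\delta_{1/\sqrt{t-s}}(X_s^{-1}X_t)$ has the law of $(B_1,A_1)$, which has
moments of all orders.

Paths in $\HH$ are written $\gamma_t=(b_t,a_t)$. For a cylindrical
function $F$ we denote by $\nabla_tF\in\R^n$ the left-invariant horizontal
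gradient in the variable $\gamma_t$. We call $F$ \emph{invariant} if it is
unchanged when the whole path is translated on the left. In that case
$\nabla_tF$ is invariant too, and the law of $F(X_{s+\cdot})$ depends
neither on $X_0$ nor on $s$.

\begin{theorem}\label{dd}
  Let $1\leq q<\infty$. There is $\theta\in(0,1)$ with the following
  property. For every unit vector $v\in\R^n$ and every integer $K\geq0$
  there are a set $S_K\subset[0,1]$ of $2^{K+1}$ points, containing $0$,
  and functions $F_K$ and $H_K\geq0$ of $(\gamma_t)_{t\in S_K}$ such that:
  \begin{enumerate}[\rm(i)]
  \item $F_K$ is a polynomial and $F_K-\langle v,b_0\rangle$ is invariant;
  \item $\sum_{t\in S_K}\|\nabla_tF_K(X)\|_q\leq\theta^K$;
  \item $H_K$ is invariant and of polynomial growth, and
    $\|H_K(X)\|_r\leq C_r^K$ for $1\leq r<\infty$;
  \item for any two paths $\gamma,\gamma'$ and any $\alpha\in[1,2]$,
    $$\Big|F_K(\gamma')-F_K(\gamma)-\sum_{t\in S_K}\big\langle\nabla_tF_K(\gamma),\,b_t'-b_t\big\rangle\Big|
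    \leq C^K\big(H_K(\gamma)+H_K(\gamma')\big)\max_{t\in S_K}N(\gamma_t^{-1}\gamma_t')^\alpha.$$
  \end{enumerate}
  The constants $\theta$, $C$ and $C_r$ do not depend on $K$ or $v$.
\end{theorem}

By (i), the expectation of $F_K(X)$ depends on the starting point exactly
as the linear function $\langle v,b_0\rangle$ does. By (ii), the gradient
of $F_K$ is nevertheless exponentially small.

We begin with a single step of the construction. For $s<s'$ and
$\ell=s'-s$, let
$g=(\bar b,\bar a)=\delta_{1/\sqrt\ell}(\gamma_s^{-1}\gamma_{s'})$. For
$\mu\in(0,1]$ define
\begin{equation}\label{two-time}
  \Lambda_{s,s'}=\tfrac12(b_s+b_{s'})+\mu\sqrt\ell\,\bar a\,\Omega^{\mathsf T}\bar b,\qquad
  M^\pm(g)=\tfrac12\big(I\pm2\mu\bar a\,\Omega-\mu\,\Omega\bar b\otimes\Omega\bar b\big).
\end{equation}

\begin{proposition}\label{prop1}
  For every $w\in\R^n$,
  $$\nabla_s\langle w,\Lambda_{s,s'}\rangle=M^-(g)w,\qquad
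  \nabla_{s'}\langle w,\Lambda_{s,s'}\rangle=M^+(g)w.$$
  Moreover, for each $r\in[2,\infty)$ there are $\mu\in(0,1]$ and
  $\theta_0\in[\frac12,1)$ such that
  \begin{equation}\label{gain}
    \|M^\pm(B_1,A_1)w\|_r\leq\tfrac12\theta_0|w|,\qquad w\in\R^n.
  \end{equation}
\end{proposition}

\begin{proof}
  For a smooth function $\psi$ on $\HH$ we have
  \begin{equation}\label{left-right}
    \nabla_{s'}\,\psi(g)=\ell^{-1/2}(\nabla\psi)(g),\qquad
    \nabla_s\,\psi(g)=-\ell^{-1/2}(\hat\nabla\psi)(g).
  \end{equation}
  Take $\psi(b,a)=a\langle\Omega w,b\rangle$. Since
  $\langle\Omega w,b\rangle=-\langle\Omega b,w\rangle$,
  $$\nabla\psi=a\,\Omega w-\tfrac12\langle\Omega b,w\rangle\Omega b,\qquad
  \hat\nabla\psi=a\,\Omega w+\tfrac12\langle\Omega b,w\rangle\Omega b,$$
  which gives the two identities.

  Now let $|w|=1$ and write $2M^\pm(B_1,A_1)w=w+\mu W$, where
  $W=\pm2A_1\Omega w-\langle\Omega B_1,w\rangle\Omega B_1$. As $\Omega$ is
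  skew-symmetric, $\E\langle w,W\rangle=-|\Omega w|^2$. Taylor's formula gives
  $|w+\mu W|^r\leq1+r\mu\langle w,W\rangle+C_r\mu^2(1+|W|)^r$. Hence
  $$\E|w+\mu W|^r\leq1-r\mu\|\Omega^{-1}\|^{-2}+C_r'\mu^2,$$
  and the right-hand side is less than $1$ for small $\mu$.
\end{proof}

From now on $q$ is fixed, and $\mu,\theta_0$ are those of
Proposition~\ref{prop1} for $r=2q$. Let $\rho\in(0,\frac14]$ be a
parameter to be chosen. The \emph{cell} of generation $0$ is $[0,1]$.
Each cell of generation $k$ is a closed interval of length $\rho^k$. It
contains two cells of generation $k+1$, one at each end, separated by an
open \emph{gap} of length $(1-2\rho)\rho^k$. All the gaps are pairwise
disjoint. Let $S_k$ be the set of endpoints of the cells of generation
$k$, so that $S_k\subset S_{k+1}$ and $\#S_k=2^{k+1}$.

A point $t\in S_k$ belongs to exactly one cell of generation $k$. Let
$(t^-,t^+)$ be the gap of this cell and let $t^*$ be the one of $t^\pm$
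nearer to $t$. The index $k$ will be clear from the context. Define
$\xi_{k,t}=(g_{k,t},\eta_{k,t})$ and $\Phi_{k,t}$ by
$$g_{k,t}=\delta_{1/\sqrt{t^+-t^-}}\big(\gamma_{t^-}^{-1}\gamma_{t^+}\big),\qquad
\eta_{k,t}=\rho^{-k/2}(b_{t^*}-b_t),\qquad
\Phi_{k,t}=\Lambda_{t^-,t^+}-b_t.$$
These are invariant functions of $\gamma_t,\gamma_{t^-},\gamma_{t^+}$.
With $g_{k,t}=(\bar b,\bar a)$, and with the sign $+$ when $t^*=t^-$, we have
\begin{equation}\label{Phi}
  \Phi_{k,t}=\rho^{k/2}\Big(\eta_{k,t}+\sqrt{1-2\rho}\,\big(\pm\tfrac12\bar b+\mu\bar a\,\Omega^{\mathsf T}\bar b\big)\Big).
\end{equation}

Let $\mathscr P$ be the space of $n\times n$ matrix-valued functions of
$\xi=(g,\eta)$ of the form
$$P(\xi)=Q(g)+\sum_{i=1}^n\eta^iR_i,$$
where $Q$ is a polynomial of ordinary degree at most $2$ in the
coordinates of $g$ and the $R_i$ are constant. Let $|P|$ be the sum of
the operator norms of the coefficients of $P$. Note that
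$M^\pm\in\mathscr P$.

Write $\partial_{s,m}$ for the $m$-th component of $\nabla_s$, and
$e_1,\dots,e_n$ for the standard basis of $\R^n$. By \eqref{left-right}
and \eqref{Phi}, there is a constant $C_0\geq1$, \emph{independent of
$\rho$}, with the following two properties.
\begin{enumerate}[(a)]
\item If $P\in\mathscr P$ and $t\in S_j$, then
  $\partial_{s,m}[P(\xi_{j,t})]$ vanishes unless $s\in\{t,t^-,t^+\}$. In
  that case it equals $\rho^{-j/2}P'(\xi_{j,t})$ for some
  $P'\in\mathscr P$ with $|P'|\leq C_0|P|$.
\item If $t\in S_k$, then
  $e_m\Phi_{k,t}^{\mathsf T}=\rho^{k/2}P(\xi_{k,t})$ for some
  $P\in\mathscr P$ with $|P|\leq C_0$.
\end{enumerate}

\begin{proposition}\label{prop2}
  Let $t_j\in S_j$ for $0\leq j<k$, and evaluate
  $\xi_j=(g_j,\eta_j)=\xi_{j,t_j}$ on Brownian motion. The following
  hold with constants independent of $\rho$, $k$ and the $t_j$.
  \begin{enumerate}[\rm(i)]
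  \item $\big\|\prod_{j<k}(1+|\xi_j|)^2\big\|_r\leq C_r^k$ for $1\leq r<\infty$.
  \item Let $P_0,\dots,P_{k-1}\in\mathscr P$, and let $J$ be a set of
    indices such that $P_j\in\{M^+,M^-\}$ for $j\in J$. Then, for $|v|=1$,
    $$\big\|P_{k-1}(\xi_{k-1})\cdots P_0(\xi_0)v\big\|_q
    \leq(\theta_0/2)^{\#J}\prod_{j\notin J}\big(C|P_j|\big).$$
  \end{enumerate}
\end{proposition}

\begin{proof}
  The $g_j$ are normalized increments over distinct gaps. They are
  therefore independent, each with the law of $(B_1,A_1)$.

  The $\eta_j$ are jointly Gaussian and centred, and different
  coordinates are independent. Since $\rho^{j/2}\eta_j$ is, up to sign, an
  increment of $B$ over an interval of length $\rho^{j+1}$, we have
  $|\E\,\eta_j^i\eta_l^i|\leq\rho^{1+|j-l|/2}$. The row sums of this bound
  are at most $3\rho<1$, so the covariance matrix of the $\eta^i_j$ is
  dominated by the identity. Using $1+|z|\leq e^{|z|}$ and
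  $e^{|z|}\leq e^z+e^{-z}$, we get for any set $E$ of indices
  \begin{equation}\label{eta}
    \E\prod_{j\in E}(1+|\eta_j|)^r
    \leq\E\exp\Big(r\sum_{j\in E}\sum_{i=1}^n|\eta_j^i|\Big)
    \leq\big(2e^{r^2/2}\big)^{n\#E}.
  \end{equation}
  Statement (i) follows from $1+|\xi_j|\leq(1+|g_j|)(1+|\eta_j|)$ and the
  Cauchy--Schwarz inequality.

  For (ii), split each $P_j$ with $j\notin J$ into its $n+1$ summands.
  Each resulting term has the form
  $$\Big(\prod_{j\in E}\eta_j^{i_j}\Big)\,Q_{k-1}(g_{k-1})\cdots Q_0(g_0)v,$$
  where $E\cap J=\emptyset$ and $Q_j=P_j$ for $j\in J$. Its $L^q$ norm is
  at most the product of the $L^{2q}$ norms of the scalar factor and of
  the vector factor. The first is bounded by \eqref{eta}. By independence
  and successive conditioning, the second is at most
  $\prod_j\sup_{|w|=1}\|Q_j(g_j)w\|_{2q}$. Each factor of this product is
  at most $\theta_0/2$ if $j\in J$, by \eqref{gain}, and at most $C|Q_j|$
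  otherwise. Summing over the terms gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{dd}]
  Define
  \begin{equation}\label{recursion}
    F_0=\langle v,b_0\rangle,\qquad
    F_{k+1}=F_k+\sum_{t\in S_k}\big\langle\nabla_tF_k,\,\Phi_{k,t}\big\rangle.
  \end{equation}
  By induction, $F_k$ is a polynomial in $(\gamma_t)_{t\in S_k}$, and both
  $F_k-F_0$ and $\nabla_tF_k$ are invariant. This proves (i).

  \smallskip
  \emph{Step 1: expansion of the gradient.} When \eqref{recursion} is
  differentiated, the derivative of the term $-b_t$ in $\Phi_{k,t}$
  cancels the gradient of $F_k$. Proposition~\ref{prop1} then gives, for
  $s\in S_{k+1}$,
  \begin{equation}\label{grad-rec}
    \nabla_sF_{k+1}=\sum_{t\in S_k}\Big(\sum_\pm\mathbf 1_{\{s=t^\pm\}}M^\pm(g_{k,t})\nabla_tF_k
    +\sum_{m=1}^ne_m\Phi_{k,t}^{\mathsf T}\,\partial_{s,m}\nabla_tF_k\Big).
  \end{equation}

  A \emph{word} of length $k$ consists of $P_j\in\mathscr P$ and
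  $t_j\in S_j$ for $0\leq j<k$, together with a \emph{position}
  $t\in S_k$. Its \emph{value} is
  $P_{k-1}(\xi_{k-1,t_{k-1}})\cdots P_0(\xi_{0,t_0})v$. We start from the
  empty word, with position $0$ and value $v$. A word of length $k$ and
  position $t$ has the following successors, in all of which $t_k=t$.
  \begin{itemize}
  \item Two \emph{main} successors: append $P_k=M^\pm$ and move the
    position to $t^\pm$.
  \item For each $j<k$, $3n$ \emph{error} successors with target $j$,
    indexed by $s\in\{t_j,t_j^-,t_j^+\}$ and $1\leq m\leq n$: replace
    $P_j$ by the element $P_j'$ given by (a), append the $P_k\in\mathscr P$
    which represents $\rho^{-j/2}e_m\Phi_{k,t}^{\mathsf T}$, and move the
    position to $s$.
  \end{itemize}
  By (a) and (b), in an error successor we have
  \begin{equation}\label{error}
    |P_j'|\leq C_0|P_j|,\qquad |P_k|\leq C_0\,\rho^{(k-j)/2}.
  \end{equation}
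  Let $\mathscr W_k$ be the family of words obtained in $k$ steps, counted
  with multiplicity. By \eqref{grad-rec}, the Leibniz rule and induction,
  $\nabla_sF_k$ is the sum of the values of the words in $\mathscr W_k$
  with position $s$.

  \smallskip
  \emph{Step 2: proof of} (ii). Consider a word of $\mathscr W_K$ formed
  with $h$ error steps, taken at stages $k_1,\dots,k_h$ with targets
  $j_1,\dots,j_h$. Let $J$ be the set of indices different from all $k_i$
  and $j_i$. Then $\#J\geq K-2h$, and $P_j=M^\pm$ for $j\in J$. By
  \eqref{error}, Proposition~\ref{prop2}\,(ii) and $\theta_0\geq\frac12$,
  the $L^q$ norm of the value of the word is at most
  $$(\theta_0/2)^{K-h}\prod_{i=1}^h\big(C_1\rho^{(k_i-j_i)/2}\big),$$
  with $C_1$ independent of $\rho$. This bound has one factor for each
  stage, so its sum over $\mathscr W_K$ factorizes:
  $$\sum_{t\in S_K}\|\nabla_tF_K(X)\|_q
  \leq\prod_{k<K}\Big(2\cdot\frac{\theta_0}2+3nC_1\sum_{j<k}\rho^{(k-j)/2}\Big)
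  \leq\big(\theta_0+6nC_1\sqrt\rho\,\big)^K.$$
  We now fix $\rho$ so small that $\theta:=\theta_0+6nC_1\sqrt\rho<1$.
  From here on, constants may depend on $\rho$.

  \smallskip
  \emph{Step 3: proof of} (iii). The same summation, using \eqref{error}
  alone, gives $\sum_{\mathscr W_k}\prod_{j<k}|P_j|\leq C^k$. By
  \eqref{recursion},
  \begin{equation}\label{expansion}
    F_K-F_0=\sum_{k<K}\sum_{\mathscr W_k}\Phi_{k,t_k}^{\mathsf T}P_{k-1}(\xi_{k-1})\cdots P_0(\xi_0)v,
  \end{equation}
  where $t_k$ is the position of the word and $\xi_j=\xi_{j,t_j}$. Put
  $$H_K=\sum_{k<K}\sum_{\mathscr W_k}\Big(\prod_{j<k}|P_j|\Big)\prod_{j\leq k}(1+|\xi_j|)^2.$$
  Then (iii) follows from Proposition~\ref{prop2}\,(i). Also
  $|F_K-F_0|\leq CH_K$.

  \smallskip
  \emph{Step 4: proof of} (iv). As $F_0$ is linear, it suffices to treat
  $F_K-F_0$, with $K\geq1$. Write $\gamma_t^{-1}\gamma_t'=(U_t,Z_t)$, so
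  that $U_t=b_t'-b_t$, and put
  $\lambda=\rho^{-K/2}\max_{t\in S_K}N(U_t,Z_t)$.

  If $\gamma_s^{-1}\gamma_{s'}=(b,a)$, then the corresponding increment of
  $\gamma'$ is
  $$\Big(b+U_{s'}-U_s,\ a+\tfrac12\omega(b,U_s+U_{s'})+Z_{s'}-Z_s-\tfrac12\omega(U_s,U_{s'})\Big).$$
  Hence each variable $\xi=\xi_{j,t}$ with $j<K$ satisfies
  $$\Big|\sum_s\langle\nabla_s\xi,U_s\rangle\Big|\leq C\lambda(1+|\xi|),\qquad
  \Big|\xi(\gamma')-\xi(\gamma)-\sum_s\langle\nabla_s\xi,U_s\rangle\Big|\leq C\lambda^2,$$
  where $\xi$ and its gradient are evaluated at $\gamma$ unless indicated
  otherwise.

  Every factor in \eqref{expansion} is a polynomial $P$ of degree at most
  $2$ in one such variable. Its increment from $\gamma$ to $\gamma'$ thus
  consists of a first-order part bounded by $C\lambda|P|(1+|\xi|)^2$ and,
  if $\lambda\leq1$, a remainder bounded by $C\lambda^2|P|(1+|\xi|)^2$.
  Multiplying out a product of at most $K$ factors produces at most $3^K$
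  terms. So for $\lambda\leq1$ the left-hand side of (iv) is at most
  $C^K\lambda^2H_K(\gamma)$.

  For $\lambda>1$ we estimate its three terms separately and obtain the
  bound $C^K\lambda(H_K(\gamma)+H_K(\gamma'))$. Since
  $\min(\lambda,\lambda^2)\leq\lambda^\alpha$, statement (iv) follows after
  absorbing $\rho^{-K\alpha/2}$ into $C^K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
  Write $u=u(x,y)$, which we may assume to be nonzero. Put
  $d_t=d(X_t,Y_t)$ and $D=(\int_0^2\E\,d_t^p\,\vd t)^{1/p}$. It is enough
  to find $\beta>0$ and $C$, depending only on $G$ and $p$, such that
  \begin{equation}\label{normalized}
    |u|\leq CD^{1+\beta}.
  \end{equation}
  Indeed, rescaling time by $T/2$ and space by the corresponding dilation
  turns \eqref{normalized} into \eqref{main}, with
  $\kappa=\beta/(2+2\beta)$. The first-layer components of $X$ and $Y$ are
  Euclidean Brownian motions, so $|u|\leq\E\,d_t$ for all $t$ and hence
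  $|u|\leq D$. We may therefore assume $0<D<1$.

  \smallskip
  (a)\, Suppose first that $G=\HH$. Let $q=p/(p-1)$,
  $\alpha=\min\{2,(1+p)/2\}$ and $v=u/|u|$, and take $F_K$ from
  Theorem~\ref{dd}. For every $s\geq0$, property (i) gives
  $$\E F_K(Y_{s+\cdot})-\E F_K(X_{s+\cdot})=\langle v,u\rangle=|u|.$$
  We apply (iv) and H\"older's inequality. Property (iii), with
  $r=p/(p-\alpha)$, then yields
  $$|u|\leq\sum_{t\in S_K}\|\nabla_tF_K(X)\|_q\,\|d_{s+t}\|_p
  +C^{K+1}\Big(\sum_{t\in S_K}\E\,d_{s+t}^p\Big)^{\alpha/p}.$$
  Integrate over $s\in[0,1]$. By Jensen's inequality, property (ii) and
  $\#S_K=2^{K+1}$, there is $C_2>1$ such that
  $$|u|\leq\theta^KD+C_2^{K+1}D^\alpha,\qquad K\geq0.$$
  Choose the largest $K$ with $(C_2/\theta)^K\leq D^{1-\alpha}$. Then
  $C_2^KD^\alpha\leq\theta^KD$ and $\theta^{K+1}\leq D^\beta$, where
  $$\beta=(\alpha-1)\,\frac{\log(1/\theta)}{\log(C_2/\theta)}>0.$$
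  This proves \eqref{normalized}.

  \smallskip
  (b)\, For general $G$, let $\lambda_1,\dots,\lambda_m$ be a basis of
  $\mathfrak g_2^*$. The forms $\omega_i=\lambda_i([\cdot,\cdot])$ on
  $\mathfrak g_1$ are nonzero. Let $\Pi_i$ be the orthogonal projection
  onto $(\ker\omega_i)^\perp$, and let $\HH_i$ be the Heisenberg group
  built on this space with the form $\omega_i$. By the
  Campbell--Hausdorff formula,
  $$\exp(W_1+\dots+W_s)\mapsto\big(\Pi_iW_1,\lambda_i(W_2)\big),\qquad W_j\in\mathfrak g_j,$$
  is a homomorphism $G\to\HH_i$. It is $1$-Lipschitz and maps Brownian
  motion to Brownian motion. Part (a) gives
  $|\Pi_iu|\leq CD^{1+\beta_i}$. Since $u$ is orthogonal to
  $\bigcap_i\ker\omega_i$, we have $|u|\leq C\max_i|\Pi_iu|$. Thus
  \eqref{normalized} holds with $\beta=\min_i\beta_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
  The Gaussian bounds for the heat kernel $p_t$ and its horizontal
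  gradient \cite[Chapter IV]{VSC} imply that, for $r\geq0$,
  \begin{equation}\label{moments}
    \int d(w,z)^r\big(p_t(w,z)+\sqrt t\,|\nabla_wp_t(w,z)|\big)\,\vd z\leq C_r\,t^{r/2}.
  \end{equation}
  Let $(X,Y)$ be a maximal coupling \cite{SS}. This means that $X_t=Y_t$
  for all $t\geq\tau$, where $\tau$ is a random time satisfying
  $$\P(\tau>t)=\frac12\int|p_t(x,z)-p_t(y,z)|\,\vd z,\qquad t>0.$$
  On the event $\{X_t=Y_t\}$, the law of $X_t$ is dominated by
  $\min\{p_t(x,z),p_t(y,z)\}\,\vd z$ and has at least the same mass. The
  two measures are therefore equal. Consequently
  \begin{align*}
    \E\,d(X_t,Y_t)^p&\leq2^{p-1}\E\big[d(x,X_t)^p+d(x,Y_t)^p;\ X_t\neq Y_t\big]\\
    &=2^{p-1}\int d(x,z)^p\,|p_t(x,z)-p_t(y,z)|\,\vd z.
  \end{align*}
  Put $R=d(x,y)$. Integrating $\nabla_wp_t(w,z)$ along a geodesic from $x$
  to $y$ and using \eqref{moments}, we bound the last expression by
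  $CR\,t^{-1/2}(R^p+t^{p/2})$. This is the claim for $t\geq R^2$. For
  $t<R^2$, the triangle inequality and \eqref{moments} give
  $\E\,d(X_t,Y_t)^p\leq CR^p$.
\end{proof}

\section{Extension to sub-Riemannian manifolds and Riemannian coverings}\label{Sect:3}

In this section we use Theorem~\ref{dd} on manifolds which resemble a
Heisenberg group in some directions, either at small or at large scales.

First let $M$ be a compact connected manifold without boundary, with a
smooth volume, and let $\mathcal H\subset TM$ be a bracket-generating
subbundle carrying an inner product. As before, $\nabla$ is the
horizontal gradient and $d$ the Carnot--Carath\'eodory distance. Brownian
motion is generated by $\frac12\Delta$, where
$\Delta=\operatorname{div}\circ\nabla$. The volume of balls is doubling
\cite{NSW}, and $p_t$ and $\sqrt t\,|\nabla p_t|$ satisfy Gaussian upper
bounds in small time \cite{JS}. Hence \eqref{moments} holds on $M$ for
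$t\leq1$.

\begin{theorem}\label{th3}
  The following conditions are equivalent:
  \begin{enumerate}[\rm(i)]
  \item $\mathcal H=TM$;
  \item for every $T>0$ there is $C$ such that, from every $(x,y)$, some
    coupling satisfies $d(X_t,Y_t)\leq Cd(x,y)$ for all $t\leq T$, almost
    surely;
  \item there are $p\in(1,\infty)$, $T>0$ and $C$ such that, from every
    $(x,y)$, some coupling satisfies
    $\sup_{t\leq T}\|d(X_t,Y_t)\|_p\leq Cd(x,y)$;
  \item there are $q\in[1,\infty)$, $T>0$ and $C$ such that
    \eqref{path-grad} holds for all $x\in M$ and all smooth cylindrical
    functions with times in $(0,T]$.
  \end{enumerate}
\end{theorem}

\begin{remark}
  With $p=1$, the inequality in (iii) holds for every $\mathcal H$. This
  follows from the proof of Theorem~\ref{th2}, which uses only
  \eqref{moments}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th3}]
  If $\mathcal H=TM$, the Bakry--\'Emery curvature is bounded below by
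  compactness, and coupling by parallel displacement gives (ii), see
  \cite[Chapter 2]{Wang}. Clearly (ii) implies (iii).

  Assume (iii), and let $q=p/(p-1)$ and $\alpha=\min\{p,2\}$. Let $F$ be a
  smooth cylindrical function. Moving its arguments along geodesics, we
  obtain
  $$|F(Y)-F(X)|\leq\sum_i|\nabla_{t_i}F(X)|\,d(X_{t_i},Y_{t_i})+C_F\sum_id(X_{t_i},Y_{t_i})^\alpha.$$
  Take expectations, divide by $d(x,y)$ and let $y\to x$. This gives (iv).

  It remains to show that (iv) fails when $\mathcal H\neq TM$.

  \smallskip
  (a)\, \emph{A map to a Heisenberg group.} Let $k$ be the rank of
  $\mathcal H$. Since $\mathcal H$ is not involutive, there are $o\in M$
  and $\lambda\in T_o^*M$ vanishing on $\mathcal H_o$ such that the form
  $\omega=\lambda([\cdot,\cdot])$ on $\mathcal H_o$ has rank $n>0$. Using a
  partition of unity, choose horizontal vector fields $V_0,\dots,V_l$ with
  $$|\nabla\psi|^2=\sum_{i\geq1}(V_i\psi)^2,\qquad
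  \tfrac12\Delta=\tfrac12\sum_{i\geq1}V_i^2+V_0.$$
  We arrange that, near $o$, the fields $V_1,\dots,V_k$ are orthonormal
  and $V_{k+1},\dots,V_l$ vanish, and that $V_{n+1}(o),\dots,V_k(o)$ span
  $\ker\omega$. Put $\omega_{ij}=\omega(V_i(o),V_j(o))$. Let $\HH$ be the
  group defined by $(\omega_{ij})_{i,j\leq n}$, and set $e_i=0$ for $i>n$.

  Choose smooth functions $f^1,\dots,f^k,h_0$ on $M$, vanishing at $o$,
  with $V_if^j(o)=\delta_{ij}$ and $\vd h_0(o)=\lambda$. Put
  $$h=h_0-\frac14\sum_{i,j=1}^k(V_iV_j+V_jV_i)h_0(o)\,f^if^j,\qquad f=(f^1,\dots,f^n).$$
  Then $V_ih(o)=0$ and $V_jV_ih(o)=\frac12\omega_{ji}$ for $i,j\geq1$.
  Write $d_o=d(o,\cdot)$. A smooth function vanishing at $o$ is $O(d_o)$.
  If its horizontal gradient also vanishes there, it is $O(d_o^2)$.
  Hence, on all of $M$, we have $f=O(d_o)$, $h=O(d_o^2)$ and, for $i\geq1$,
  \begin{equation}\label{contact}
    V_if=e_i+O(d_o),\qquad V_ih=\tfrac12\omega(f,e_i)+O(d_o^2),\qquad\Delta h=O(d_o).
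  \end{equation}
  Define $\Psi_\eps=(f/\eps,\,h/\eps^2)\colon M\to\HH$.

  \smallskip
  (b)\, \emph{Rescaling.} Realize $X^y$ as the solution of the
  Stratonovich equation with coefficients $V_i$. All estimates below are
  uniform in $t\leq2$ and in $y$ with $d_o(y)\leq\eps$. By
  \eqref{moments}, $d_o(X^y_{\eps^2t})=O(\eps)$ in every $L^r$. It\^o's
  formula, \eqref{contact} and the Burkholder--Davis--Gundy inequality
  then give, coordinatewise and in every $L^r$,
  \begin{equation}\label{blowup}
    \Psi_\eps(X^y_{\eps^2t})=\Psi_\eps(y)\,(B_t,A_t)+O(\eps).
  \end{equation}
  Here $B$ consists of the first $n$ components of the rescaled driving
  Brownian motion. Moreover, \eqref{contact} shows that for smooth $\psi$
  on $\HH$,
  \begin{equation}\label{chain}
    \eps V_i(\psi\circ\Psi_\eps)=\langle\nabla\psi,e_i\rangle\circ\Psi_\eps
    +O\big(d_o+d_o^2/\eps\big)\,|\vd\psi|\circ\Psi_\eps,
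  \end{equation}
  where $|\vd\psi|$ is the Euclidean norm of the full differential.

  \smallskip
  (c)\, \emph{Conclusion.} Suppose that (iv) holds. Fix $K$ and take $F_K$
  from Theorem~\ref{dd} with $v=e_1$. For $2\eps^2\leq T$ put
  $$F^\eps(\gamma)=F_K\Big(\big(\Psi_\eps(\gamma_{\eps^2(1+t)})\big)_{t\in S_K}\Big).$$
  Since $F_K$ is a polynomial, \eqref{blowup}, \eqref{chain} and
  Theorem~\ref{dd}\,(i),\,(ii) yield
  $$\E F^\eps(X^y)=\eps^{-1}f^1(y)+c_K+O(\eps),\qquad
  \eps\sum_{t\in S_K}\big\|\nabla_{\eps^2(1+t)}F^\eps(X^y)\big\|_q\leq\theta^K+O(\eps),$$
  where $c_K$ depends neither on $y$ nor on $\eps$. Integrate
  \eqref{path-grad} along the integral curve of $V_1$ of length $\eps$
  issued from $o$. At the endpoint of this curve $f^1=\eps+O(\eps^2)$.
  Letting $\eps\to0$, we get $1\leq C\theta^K$, which is false for large
  $K$.
\end{proof}

We now turn to large scales. Let $M$ be a connected normal Riemannian
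covering of a compact manifold without boundary, with deck group
$\Gamma$, and let $d$ be the Riemannian distance.

\begin{theorem}\label{th4}
  Assume that $\Gamma$ is virtually nilpotent, and let $1<p<\infty$. The
  following conditions are equivalent:
  \begin{enumerate}[\rm(i)]
  \item from every $(x,y)$ there is a coupling with
    $\sup_{t\geq0}\|d(X_t,Y_t)\|_p<\infty$;
  \item $\Gamma$ is virtually abelian.
  \end{enumerate}
\end{theorem}

\begin{remark}
  If $\Ric\geq0$, then (i) holds by parallel coupling, and (ii) is a
  theorem of Cheeger and Gromoll \cite{ChG}. Theorem~\ref{th4} shows that
  the passage from nilpotent to abelian needs only the boundedness of the
  coupling. The harmonic equivariant map used in the proof is a standard
  tool for central limit theorems on nilpotent coverings, see
  \cite{IKN}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th4}]
  Assume (ii), and let $\Gamma'$ be an abelian subgroup of finite index.
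  Take a maximal coupling on the compact manifold $M/\Gamma'$ and lift it
  to $M$, starting from $(x,y)$. The coupling time $\tau$ has an
  exponential tail. After time $\tau$ we have $Y_t=\sigma X_t$ for a random
  $\sigma\in\Gamma'$ which does not depend on $t$. Since $\Gamma'$ is
  abelian, the $2$-Lipschitz function $w\mapsto d(w,\sigma w)$ is
  $\Gamma'$-invariant. Therefore
  $$\sup_{t\geq0}d(X_t,Y_t)\leq\sup_{t\leq\tau}d(X_t,Y_t)+2\operatorname{diam}(M/\Gamma').$$
  As $M$ has bounded geometry, the $L^r$ norms of
  $\sup_{t\leq m}d(x,X_t)$ and $\sup_{t\leq m}d(y,Y_t)$ are $O(m)$ for
  $m\geq1$. Splitting according to the integer part of $\tau$ and applying
  the Cauchy--Schwarz inequality, we find that the right-hand side has all
  moments. This proves (i).

  Conversely, suppose that $\Gamma$ is not virtually abelian.

  \smallskip
  (a)\, \emph{A map to a Heisenberg group.} The group $\Gamma$ is finitely
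  generated, so it has a torsion-free nilpotent subgroup $\Gamma'$ of
  finite index, which is not abelian. By Malcev's theorem
  \cite[Chapter II]{Rag}, $\Gamma'$ is a cocompact lattice in a simply
  connected nilpotent Lie group, whose Lie algebra $\mathfrak n$ is not
  abelian.

  Choose $\lambda\in\mathfrak n^*$ which vanishes on
  $[\mathfrak n,[\mathfrak n,\mathfrak n]]$ but not on
  $[\mathfrak n,\mathfrak n]$. Put $\omega=\lambda([\cdot,\cdot])$ and
  identify $\mathfrak n/\ker\omega$ with $\R^n$. By the
  Campbell--Hausdorff formula,
  $\exp W\mapsto(W\bmod\ker\omega,\,\lambda(W))$ restricts to a
  homomorphism $\chi=(\chi_1,\chi_2)\colon\Gamma'\to\HH$. By
  cocompactness, $\chi_1(\Gamma')$ spans $\R^n$.

  Left translations of $\HH$ are affine maps. A partition of unity
  therefore provides a smooth map $\Psi=(f,h)\colon M\to\HH$ with
  $\Psi(\sigma w)=\chi(\sigma)\Psi(w)$ for $\sigma\in\Gamma'$. The one-forms
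  $\vd f$ and $\vartheta=\vd h-\frac12\omega(f,\vd f)$ descend to the
  compact manifold $M/\Gamma'$. Multiplying $\Psi$ on the right by a
  $\Gamma'$-invariant map preserves equivariance. By solving two Poisson
  equations on $M/\Gamma'$ we may thus arrange first $\Delta f=0$ and then
  $\operatorname{div}\vartheta=0$.

  The matrix of averages of $\langle\vd f^i,\vd f^j\rangle$ over
  $M/\Gamma'$ is positive definite, because $\chi_1(\Gamma')$ spans
  $\R^n$. After a linear change of coordinates in $\R^n$ it is the
  identity. Finally, since $\vd f$ and $\vartheta$ are bounded,
  \begin{equation}\label{coarse}
    |f(w)-f(w')|\leq Cd(w,w'),\qquad
    N\big(\Psi(w)^{-1}\Psi(w')\big)\leq C\big(1+d(w,w')\big).
  \end{equation}

  \smallskip
  (b)\, \emph{Rescaling.} Let $X$ be Brownian motion on $M$ started at
  $x$. Then $f(X)$ and $\int\vartheta\circ\vd X$ are martingales whose
  brackets have bounded derivatives. Since $\omega$ is skew-symmetric,
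  $$h(X_t)-h(x)=\frac12\int_0^t\omega\big(f(X_s),\vd f(X_s)\big)+\int_0^t\vartheta\circ\vd X_s,$$
  where the first integral may be read in It\^o's sense. The ergodic
  theorem on $M/\Gamma'$ gives
  $t^{-1}\langle f^i(X),f^j(X)\rangle_t\to\delta_{ij}$.

  By the martingale invariance principle and the convergence theorem for
  stochastic integrals \cite{KP}, the process
  $X^\eps_t=\delta_\eps\Psi(X_{t/\eps^2})$ converges in law to Brownian
  motion on $\HH$ as $\eps\to0$. By the Burkholder--Davis--Gundy
  inequality, its moments of every order are bounded uniformly in
  $t\leq1$ and $\eps\leq1$.

  \smallskip
  (c)\, \emph{Conclusion.} Pick $\sigma\in\Gamma'$ with
  $\chi_1(\sigma)\neq0$. Suppose that some coupling from $(x,\sigma x)$ has
  $D=\sup_t\|d(X_t,Y_t)\|_p<\infty$. Define $Y^\eps$ from $Y$ as above. It
  has the law of $(\delta_\eps\chi(\sigma))X^\eps$.

  Fix $K$, and apply Theorem~\ref{dd} with $q=p/(p-1)$,
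  $v=\chi_1(\sigma)/|\chi_1(\sigma)|$ and $\alpha=\min\{2,(1+p)/2\}$. By
  its statements (i) and (iv), by \eqref{coarse} and by the moment
  bounds,
  $$\eps|\chi_1(\sigma)|=\E F_K(Y^\eps)-\E F_K(X^\eps)
  \leq C\eps D\sum_{t\in S_K}\|\nabla_tF_K(X^\eps)\|_q+O(\eps^\alpha),$$
  where $C$ is the constant in \eqref{coarse}. Divide by $\eps$ and let
  $\eps\to0$. Part (b) and Theorem~\ref{dd}\,(ii) give
  $|\chi_1(\sigma)|\leq CD\theta^K$. As $K$ is arbitrary, this is a
  contradiction.
\end{proof}

\end{document}
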